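\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsthm,amsmath}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Sign changes in a square class]{The number of sign changes of half integral weight coefficients in a square class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a cusp form of half integral weight with real Fourier coefficients $a(n)$, orthogonal to the unary theta functions. It need not be a Hecke eigenform. Let $t$ be a square-free integer for which the sequence $(a(tn^2))_n$ is not identically zero. We show that its non-zero terms have a natural density $\delta>0$, and that the number of its sign changes with $n\leq x$ is asymptotic to $\delta x/2$. We also extend the theorem of Bruinier and Kohnen on the sequences $(a(tp^{2m}))_m$ from eigenforms to all such $f$, and we prove that the two signs are equally frequent in these sequences outside an explicit set of primes $p$.
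\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a cusp form of weight $k+1/2$ with real Fourier coefficients $a(n)$, and let $t$ be square-free with $a(t)\neq 0$. In weight $3/2$ we suppose that $f$ is orthogonal to the unary theta functions. Bruinier and Kohnen \cite{BK} proved two theorems about the square class of $t$. The first says that $(a(tn^2))_n$ changes sign infinitely often, provided that a certain Dirichlet $L$-function has no zero in $(0,1)$. The second says that, for a Hecke eigenform $f$, the subsequence $(a(tp^{2m}))_m$ already does so for all but finitely many primes $p$.

The hypothesis on real zeros was removed by Kohnen \cite{Ko}. For eigenforms, $a(tn^2)$ is essentially multiplicative in $n$, and much more is known. After work of Kohnen, Lau and Wu \cite{KLW}, the equidistribution of the signs was established in \cite{AIW}, \cite{IW}; see also \cite{Am}. Theorems on general multiplicative functions apply as well. Matom\"aki and Radziwi\l\l\ \cite{MR} obtain a positive proportion of sign changes. The two-point case of Elliott's conjecture, proved by Tao \cite{Ta} for logarithmic averages and in a recent preprint of OpenAI \cite{OA} for ordinary averages, gives the exact proportion. For forms that are not eigenforms, the closest result known to us is due to Das and Sarkar \cite{DS}. They find the order of magnitude of the number of sign changes for every real cusp form of integral weight. In half integral weight they obtain $x^{1-\eps}$ sign changes along the square-free integers, extending \cite{LR}.

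In the present note we prove an asymptotic formula for the number of sign changes in a square class, for every $f$ and every $t$ (Theorem \ref{thmA}). No assumption is made on the level, on Hecke operators, or on complex multiplication. We also remove the eigenform assumption from the second theorem of \cite{BK} and strengthen its conclusion (Theorem \ref{thmB}).

In general $a(tn^2)$ is a linear combination of multiplicative functions, and its sign is not multiplicative. We group the newforms in the Shimura lift into classes of quadratic twists. For almost all $n$ one class dominates the others, much as one term dominates a linear combination of $L$-functions in the work of Bombieri and Hejhal \cite{BH}. The terms within a class have comparable size, but the Dirichlet $L$-function in the Shimura lift keeps them from cancelling. This lets us approximate the sign by boundedly many multiplicative functions. These depend on the length $x$ of the sum, whereas the theorem in \cite{OA} is stated for fixed functions. We deduce the uniform version that we need from that statement. The deduction combines K\'atai's orthogonality argument \cite{Ka} with a splicing of twists by $n^{i\tau}$, modelled on the counterexample in \cite[Appendix B]{MRT}.

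The results are stated in Section 2 and proved in Section 3. Section 4 contains two examples.

\section{Notation and statement of results}

We write $\D$ for the set of square-free positive integers, and $p$ always denotes a prime. Let $k\geq 1$, let $4\mid N$, and let $\chi$ be a Dirichlet character modulo $N$. As in \cite{BK}, $S^*_{k+1/2}(N,\chi)$ is Shimura's space of cusp forms if $k\geq 2$. If $k=1$, it is the orthogonal complement of the unary theta functions in that space.

We fix a non-zero $f=\sum_{n\geq1}a(n)e^{2\pi inz}\in S^*_{k+1/2}(N,\chi)$ with real coefficients. Then $\chi$ is real, because $\overline{f(-\bar z)}=f(z)$ has character $\bar\chi$. A sign change of a sequence is a pair of consecutive non-zero terms of opposite sign.

\begin{theorem}\label{thmA}
Let $t\in\D$, and suppose that $a(tn^2)\neq0$ for some $n$. Let $n_1<n_2<\cdots$ be the integers $n$ with this property, and put $\eps_i=\sgn a(tn_i^2)$. Then the $n_i$ have a natural density $\delta>0$. For every $m\geq1$ and all $\eps,\eps'\in\{\pm1\}$ we have
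\[
\#\{i;\ n_i\leq x,\ \eps_i=\eps,\ \eps_{i+m}=\eps'\}=\Big(\frac{\delta}{4}+o(1)\Big)x\qquad(x\to\infty).
\]
In particular, the sequence $(a(tn^2))_{n\leq x}$ has $(\delta/2+o(1))x$ sign changes.
\end{theorem}

For $t\in\D$ put $\psi(d)=\chi(d)\big(\frac{(-1)^kt}{d}\big)$ and
\begin{equation}\label{lift}
A(n)=\sum_{d\mid n}\psi(d)d^{k-1}a(tn^2/d^2).
\end{equation}
The $A(n)$ are the coefficients of the $t$-th Shimura lift of $f$. This is a cusp form of weight $2k$ and trivial character on $\Gamma_0(N/2)$, see \cite{Sh}, \cite{Ni}, \cite[Section 2]{BK}. It is a real linear combination of forms $F(dz)$, where $F$ is a normalized newform and $d\mid N$. Let $F_1,\dots,F_r$ be the distinct newforms that occur for some $t$. We write $A_j(n)=\lambda_j(n)n^{k-1/2}$ for their coefficients, and $K$ for the totally real number field generated by all the $A_j(n)$.

\begin{theorem}\label{thmB}
Let $t\in\D$ and $p\nmid N$. Suppose that the sequence $(a(tp^{2m}))_{m\geq0}$ is not identically zero, as is the case if $a(t)\neq0$.
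\begin{enumerate}
\item[(i)] If $\sqrt p\notin K$, then each sign occurs in this sequence with bounded gaps. At most $s$ primes are excluded, where $2^s$ exactly divides $[K:\Q]$.
\item[(ii)] Let $p$ lie outside a finite set that depends only on $K$. Then the positive terms and the negative terms have the same positive natural density, except possibly when there are two indices $j\neq j'$ such that $A_j(p)=0$ and $4p^{2k-1}-A_{j'}(p)^2$ is a square in $K$.
\end{enumerate}
\end{theorem}

For an eigenform we have $r=1$. In that case (i) contains Theorem 2.2 and Remark 2.3 of \cite{BK}, and the exception in (ii) cannot arise. If no $F_j$ has complex multiplication, the exception concerns a set of primes of density zero.

\begin{remark}
One expects every pattern of $\ell$ consecutive signs $\eps_i$ to have frequency $2^{-\ell}$. We prove this only for $\ell\leq2$. Our method does not address the conjecture of \cite{BK} on the signs of $a(t)$ for varying $t\in\D$. Theorem \ref{thmA} uses the preprint \cite{OA}, through statement (E) below, while Theorem \ref{thmB} does not.
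\end{remark}

\section{Proofs}

We begin with correlations of multiplicative functions. Let $\cM$ be the set of completely multiplicative functions with values on the unit circle. For $\phi\in\cM$, a Dirichlet character $\xi$ and $u\in\R$, put
\[
\Delta(\phi,\xi,u;x)=\sum_{p\leq x}\frac{1-\Re\big(\phi(p)\bar\xi(p)p^{-iu}\big)}{p}.
\]
Let $\Lambda_1,\Lambda_2$ be non-proportional polynomials of degree one with non-negative integer coefficients. The following is a special case of the corollary on affine correlations in \cite[Section 1]{OA}.

\medskip
\noindent(E) \emph{Let $\phi\in\cM$. Suppose that $\inf_{|u|\leq M}\Delta(\phi,\xi,u;M)\to\infty$ as $M\to\infty$, for every $\xi$. Then $\sum_{n\leq x}\phi(\Lambda_1(n))\overline{\phi(\Lambda_2(n))}=o(x)$.}
\medskip

We call a family $(\phi_x)$ in $\cM$, indexed by the large real numbers $x$, \emph{admissible} if for every $\xi$ and every $D\geq1$
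\[
\inf_{|u|\leq x^D}\Delta(\phi_x,\xi,u;x)\to\infty\qquad(x\to\infty).
\]
Rescaling the index $x$ by a constant preserves admissibility.

\begin{proposition}\label{splice}
If $(\phi_x)$ is admissible, then $\sum_{n\leq x}\phi_x(\Lambda_1(n))\overline{\phi_x(\Lambda_2(n))}=o(x)$.
\end{proposition}

\begin{proof}
Suppose that the sum has absolute value at least $c_0x$, with $c_0>0$, for all $x$ in an unbounded set $\mathcal X$. We construct a single function $\phi\in\cM$ that violates (E). Put $c=\Lambda_1(1)+\Lambda_2(1)$ and $D_l=\lceil e^{l+3}\rceil$. Take a large $Y_0$, and set $\phi(p)=1$ for $p\leq Y_0$. For $l=1,2,\dots$ we shall choose $x_l\in\mathcal X$ and $\tau_l\in[0,\sqrt{x_l}]$, and then set
\[
Y_l=cx_l,\qquad \gamma_l(n)=\phi_{x_l}(n)n^{i\tau_l},\qquad \phi(p)=\gamma_l(p)\quad(Y_{l-1}<p\leq Y_l).
\]
The choices will ensure that
\begin{equation}\label{sp1}
\sum_{p\leq Y_{l-1}}|\gamma_l(p)-\phi(p)|\leq 1/l
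\end{equation}
and that, for all $\xi$ of modulus at most $l$ and all integers $M$,
\begin{equation}\label{sp2}
\inf_{|u|\leq M}\Delta(\phi,\xi,u;M)\geq l\qquad\text{if }\ Y_{l-1}^{D_l}\leq M\leq Y_l^{D_{l+1}}.
\end{equation}
Every sufficiently large element of $\mathcal X$ will serve as $x_l$. We may therefore assume at step $l$ that $Y=Y_{l-1}$ is large in terms of $l$.

Write $D=D_l$, let $x\in\mathcal X$ be large, and put $T=\sqrt x$ and $z_p=\phi_x(p)\overline{\phi(p)}$ for $p\leq Y$. For a positive integer $J$ define
\[
W(\tau)=\prod_{p\leq Y}\frac1J\Big|\sum_{0\leq\nu<J}(z_pp^{i\tau})^\nu\Big|^2 .
\]
We choose $\tau\in[0,T]$ at random, with density proportional to $W$. Recall the mean value theorem
\begin{equation}\label{mvt}
\frac1T\int_0^T\Big|\sum_{m\leq H}d_mm^{i\tau}\Big|^2d\tau=\big(1+O(H/T)\big)\sum_{m\leq H}|d_m|^2 .
\end{equation}
It shows that, as $x\to\infty$, the mean of $W$ over $[0,T]$ is $1+o(1)$ and the expectation of $|z_pp^{i\tau}-1|^2$ is $2/J+o(1)$. We fix $J$ so large, in terms of $Y$ and $l$, that \eqref{sp1} holds for $(x_l,\tau_l)=(x,\tau)$ with probability at least $3/4$.

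For $\xi$ of modulus at most $l$ and an integer $M$ with $Y^D\leq M\leq x^{1/(16D)}$, put
\[
S(v)=\sum_{M^{1/D}<p\leq M}\phi_x(p)\bar\xi(p)p^{iv-1}.
\]
For fixed $u$, the function $W(\tau)|S(\tau-u)|^{8D}$ is the squared modulus of a Dirichlet polynomial of length $O_{Y,J}(x^{1/4})$. The primes occurring in $W$ are different from those in $S$. Hence the sum of the squared moduli of its coefficients is at most
\[
(4D)!\,\Big(\sum_{p>M^{1/D}}p^{-2}\Big)^{4D}\ll_l M^{-4}.
\]
By \eqref{mvt}, the event $|S(\tau-u)|>1$ has probability $O_l(M^{-4})$ once $x$ is large. Since $S'(v)\ll\log M$, a net of $O(M\log M)$ values of $u$ shows that
\[
\sup_{|u|\leq M}|S(\tau-u)|\leq2
\]
with probability $1-O_l(M^{-3}\log M)$. As $Y$ is large in terms of $l$, this bound holds for all our $M$ and $\xi$ at once with probability at least $3/4$.

We put $x_l=x$ and choose $\tau_l$ in both events. In the range of $M$ just considered we get
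\[
\Delta(\phi,\xi,u;M)\geq\sum_{M^{1/D}<p\leq M}\frac1p-2\geq\log D-3\geq l\qquad(|u|\leq M).
\]
If instead $x^{1/(16D)}<M\leq(cx)^{D_{l+1}}$ and $|u|\leq M$, then \eqref{sp1} gives
\[
\Delta(\phi,\xi,u;M)\geq\Delta(\phi,\xi,u;x^{1/(16D)})\geq\Delta(\phi_x,\xi,u-\tau_l;x)-O_l(1).
\]
By admissibility this is at least $l$ for large $x$. So \eqref{sp2} holds, and the construction is complete.

By \eqref{sp2}, the function $\phi$ satisfies the hypothesis of (E). Let $v_p$ be the $p$-adic valuation. By \eqref{sp1},
\[
\sum_{n\leq Y_l}|\phi(n)-\gamma_l(n)|\leq\sum_{p\leq Y_{l-1}}|\phi(p)-\gamma_l(p)|\sum_{n\leq Y_l}v_p(n)\leq Y_l/l .
\]
Moreover $(\Lambda_1(n)/\Lambda_2(n))^{i\tau_l}=\omega_l+O(\sqrt{x_l}/n)$, where $|\omega_l|=1$ and $\omega_l$ is independent of $n$. It follows that
\[
\Big|\sum_{n\leq x_l}\phi(\Lambda_1(n))\overline{\phi(\Lambda_2(n))}\Big|\geq(c_0-o(1))x_l\qquad(l\to\infty),
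\]
which contradicts (E).
\end{proof}

The twists by $n^{i\tau_l}$ were harmless because the two factors were complex conjugates. K\'atai's argument removes this restriction.

\begin{proposition}\label{uniform}
Let $(\phi_x)$ be admissible, let $\phi'_x\in\cM$ be arbitrary, let $w:\N\to\C$ be periodic, and let $h\geq1$. Then
\[
\sum_{n\leq x}w(n)\phi'_x(n)\phi_x(n+h)=o(x).
\]
\end{proposition}

\begin{proof}
We may assume that $|w|\leq1$. Call the sum $S$, and put $v(n)=w(n)\phi_x(n+h)$. Let $\mathcal P$ be a finite set of primes, and put $H=\sum_{p\in\mathcal P}1/p$. Then
\[
\sum_{n\leq x}\big(\#\{p\in\mathcal P;\ p\mid n\}-H\big)^2\leq Hx+O_{\mathcal P}(1).
\]
By the Cauchy--Schwarz inequality we have, for large $x$,
\[
HS=\sum_{m\leq x}\phi_x'(m)\sum_{p\in\mathcal P,\ pm\leq x}\phi'_x(p)v(pm)+O(\sqrt H\,x).
\]
A second application bounds the squared modulus of the double sum by
\[
x\sum_{p,p'\in\mathcal P}\Big|\sum_{m\leq x/\max(p,p')}v(pm)\overline{v(p'm)}\Big| .
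\]
The terms with $p=p'$ contribute at most $Hx^2$. For $p\neq p'$ we write $m=qn+b$, where $q$ is a period of $w$ and $0\leq b<q$. The polynomials $p(qn+b)+h$ and $p'(qn+b)+h$ are not proportional, so the inner sum is $o(x)$ by Proposition \ref{splice}. Thus $\limsup|S|/x\ll H^{-1/2}$, and $H$ can be arbitrarily large.
\end{proof}

We turn to the coefficients of $f$. Fix $t\in\D$, and put $b(n)=a(tn^2)n^{1/2-k}$. From now on implied constants may depend on $f$ and $t$. On the integers coprime to $N$, define multiplicative functions $g_j$ by
\[
g_j(p^\nu)=\lambda_j(p^\nu)-\psi(p)p^{-1/2}\lambda_j(p^{\nu-1})\qquad(\nu\geq1).
\]
Note that $\psi(p)=\pm1$ for $p\nmid Nt$, and $\psi(p)=0$ otherwise. M\"obius inversion of \eqref{lift} gives real numbers $c_j(m)$ such that
\begin{equation}\label{dec}
b(mu)=\sum_{j=1}^rc_j(m)g_j(u)\qquad(m\mid N^\infty,\ (u,N)=1).
\end{equation}

We divide the indices $j$ into \emph{classes}. Two indices $i,j$ lie in the same class if $\lambda_j(p)=\xi(p)\lambda_i(p)$ for some real Dirichlet character $\xi$ and all but finitely many $p$. If $F_j$ has complex multiplication, let $Z_j$ be the set of primes $p\nmid N$ that are inert in its CM field. Otherwise let $Z_j$ be empty. Then $\lambda_j$ vanishes on $Z_j$, and $Z_j$ depends only on the class of $j$. Let $Q$ be a common multiple of $N$, of the conductors of these characters $\xi$, and of the discriminants of the CM fields. Besides Deligne's bound $|\lambda_j(p)|\leq2$ we use three known facts.

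First, uniformly for $0\leq\eta\leq1$,
\begin{equation}\label{F1}
\#\{p\leq y;\ p\notin Z_j,\ |\lambda_j(p)|\leq\eta\}\ll\big(\eta+(\log y)^{-1/3}\big)\pi(y).
\end{equation}
Without complex multiplication this follows from Thorner's theorem \cite{Th} that the Sato--Tate law holds with error $O(\pi(y)\log\log y/\sqrt{\log y})$, uniformly in the interval. With complex multiplication it follows from the equidistribution of the angles of a Hecke character with the classical error term, see \cite[Section 3]{AIW}.

Secondly, for every fixed multiple $Q'$ of $Q$,
\begin{equation}\label{F2}
\sum_{p\leq y,\ p\equiv1\,(Q')}\sgn\lambda_j(p)=o(\pi(y)).
\end{equation}
Without complex multiplication this is a consequence of the Sato--Tate law in arithmetic progressions. That law holds because all symmetric powers of $F_j$ are cuspidal automorphic \cite{NT}, so that their twists by Dirichlet characters have no zero or pole on $\Re s=1$. With complex multiplication the primes in the sum split, and \eqref{F2} follows from Hecke's equidistribution theorem.

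Thirdly, if $i$ and $j$ lie in different classes, then for large $y$
\begin{equation}\label{F3}
\sum_{p\leq y}\frac{(\lambda_i(p)^2-\lambda_j(p)^2)^2}{p}\gg\log\log y .
\end{equation}
Indeed, the adjoint lifts \cite{GJ} of $F_i$ and $F_j$ are isobaric representations with coefficients $\lambda_i(p)^2-1$ and $\lambda_j(p)^2-1$ at $p\nmid N$. By \cite[Theorem 4.1.2]{Ra} they are isomorphic only if $F_j$ is a twist of $F_i$, and the twisting character is then real because both forms have trivial character. So \eqref{F3} follows from Rankin--Selberg theory.

We call a prime $p$ \emph{good} if $p>8$, $p\nmid Qt$, and for every $j$ either $p\in Z_j$ or $|\lambda_j(p)|>(\log p)^{-1/4}$. All other primes are \emph{bad}. By \eqref{F1} there are $O(y(\log y)^{-5/4})$ bad primes up to $y$, so the sum of their reciprocals converges. For good $p$ we have
\begin{equation}\label{good}
|g_j(p)|=p^{-1/2}\quad(p\in Z_j),\qquad \Big|\frac{g_j(p)}{\lambda_j(p)}-1\Big|\leq p^{-1/3}<\frac12\quad(p\notin Z_j).
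\end{equation}
Let $G_j$ be the completely multiplicative function with $G_j(p)=g_j(p)$ for good $p$ and $G_j(p)=1$ for bad $p$. It has no zeros, and $s_j=\sgn G_j$ belongs to $\cM$. We write
\[
\log|G_j|=\ell_j-\tfrac12z_j
\]
with completely additive functions $\ell_j$ and $z_j$, where $z_j(p)=\log p$ for good $p\in Z_j$ and $z_j(p)=0$ for all other $p$. Then $-\log\log p-O(1)\leq\ell_j(p)\leq\log3$. For $v>0$, \eqref{F1} bounds the number of $p\leq y$ with $\ell_j(p)<-v$ by $O((e^{-v}+(\log y)^{-1/3})\pi(y))$. Hence $\sum_{p\leq y}\ell_j(p)^4\ll\pi(y)$. With $\cL=\log\log x$ we obtain
\begin{equation}\label{mom}
\sum_{p\leq x}\frac{|\ell_j(p)|^\nu}{p}\ll\cL\qquad(\nu=1,2,4).
\end{equation}

Let $e(n)$ be the product of the prime powers $p^\nu\,\|\,n$ for which $p$ is bad or $\nu\geq2$. By \eqref{dec} there are real numbers $w_j(e)$ with $b(n)=\sum_jw_j(e(n))G_j(n)$. Choose an index $i$ in each class $C$, and put $G_C=G_i$ and $\rho_j=|G_j/G_C|$ for $j\in C$. Then
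\begin{equation}\label{classes}
b(n)=\sum_C|G_C(n)|\sum_{j\in C}w_j(e(n))s_j(n)\rho_j(n).
\end{equation}

For $y\in\N$ put $[n]_y=\gcd(n,\prod_{p\leq y}p^y)$, which is a periodic function of $n$. The upper density of the $n$ with $e([n]_y)\neq e(n)$ tends to $0$ as $y\to\infty$. By \eqref{good} we have $\log\rho_j(p)\ll p^{-1/3}$. Therefore $|\log\rho_j|$ has bounded mean, and
\begin{equation}\label{trunc}
\frac1x\sum_{n\leq x}\big|\log\rho_j(n)-\log\rho_j([n]_y)\big|\ll y^{-1/3}.
\end{equation}
The next two propositions show that there is no cancellation in \eqref{classes}, either within a class or between classes.

\begin{proposition}\label{within}
Let $C$ be a class, and let $(w_j)_{j\in C}$ be a non-zero real vector. The upper density of the $n$ with $|\sum_{j\in C}w_j\rho_j(n)|\notin[\eta,1/\eta]$ tends to $0$ as $\eta\to0$.
\end{proposition}

\begin{proof}
Let $i$ be the chosen index in $C$, and write $\lambda_j(p)=\xi_j(p)\lambda_i(p)$ for $p\nmid Q$. If $p$ is bad, or $p\in Z_i$, or $\xi_j(p)=1$, then $\rho_j(p)=1$. In the remaining case
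\[
\rho_j(p)=\kappa_p:=\frac{\lambda_i(p)+\psi(p)p^{-1/2}}{\lambda_i(p)-\psi(p)p^{-1/2}} .
\]
For every good $p\notin Z_i$ we have $\kappa_p>0$ and $0\neq\log\kappa_p\ll p^{-1/3}$. Let $\Sigma$ be the set of reduced residues modulo $Q$ whose primes lie outside $Z_i$. Then
\[
\rho_j(n)=\prod_{\substack{d\in\Sigma\\ \xi_j(d)=-1}}R_d(n),\qquad R_d(n)=\prod_{\substack{p\equiv d\,(Q)\\ p\text{ good}}}\kappa_p^{v_p(n)} .
\]
Different $j\in C$ give different monomials in the $R_d$. Otherwise two of the newforms would have the same eigenvalues at all $p\nmid Q$. So $\sum_jw_j\rho_j$ is a non-zero polynomial in the $R_d$.

Let $V_p$ be independent random variables with $\mathrm{Prob}(V_p\geq\nu)=p^{-\nu}$ for $\nu=0,1,2,\dots$. Truncating as in \eqref{trunc} and using the Chinese remainder theorem, we see that $(\log R_d(n))_{d\in\Sigma}$ has a limiting distribution. It is that of the independent, almost surely convergent sums $\sum_{p\equiv d,\ p\text{ good}}V_p\log\kappa_p$.

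By L\'evy's theorem (see \cite[Chapter 1]{El}), a convergent sum of independent discrete variables has no atoms if the product of their largest point masses is zero. Here that product is $\prod_{p\equiv d,\ p\text{ good}}(1-1/p)=0$. Finally, Fubini's theorem shows that a non-zero polynomial in independent variables without atoms is almost surely non-zero. The assertion follows.
\end{proof}

\begin{proposition}\label{between}
Let $C\neq C'$ be classes, and put $h_{C,C'}=\log|G_C/G_{C'}|$. There is a function $B_{C,C'}(x)\to\infty$ such that
\[
\lim_{\eta\to0}\ \limsup_{x\to\infty}\ \frac1x\,\#\Big\{n\leq x;\ \frac{|h_{C,C'}(n)|}{B_{C,C'}(x)}\notin[\eta,1/\eta]\Big\}=0 .
\]
\end{proposition}

\begin{proof}
Let $i\in C$ and $j\in C'$ be the chosen indices. We drop the subscripts on $h$ and $B$.

Suppose first that $Z_i=Z_j$, so that $h=\ell_i-\ell_j$. Put $\mu=\sum_{p\leq x}h(p)/p$ and $V=\sum_{p\leq x}h(p)^2/p$. For good $p$ we have
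\[
|\lambda_i(p)^2-\lambda_j(p)^2|\ll|h(p)|+p^{-1/2}.
\]
So \eqref{F3} and \eqref{mom} give $V\asymp\cL$. The case $\nu=4$ of \eqref{mom} gives Lindeberg's condition
\[
\frac1V\sum_{p\leq x,\ |h(p)|>\eps\sqrt V}\frac{h(p)^2}{p}\ll\frac1{\eps^2\cL}\to0\qquad(\eps>0).
\]
By the theorem of Kubilius and Shapiro \cite[Chapter 12]{El}, the variable $Y=(h(n)-\mu)/\sqrt V$, for $n\leq x$, converges in distribution to the standard normal law. That theorem concerns the strongly additive function with the same values at primes, but the difference from $h$ has bounded mean absolute value.

Take $B=|\mu|+\sqrt V$. Then $|h|\leq(1+|Y|)B$, which gives the upper bound. For the lower bound, suppose that $|h(n)|<\eta B$ with $\eta\leq1/4$. If $|\mu|\leq\sqrt{V/\eta}$, then $Y$ lies in an interval of length at most $4\sqrt\eta$ that does not depend on $n$. Otherwise $|Y|\geq1/(2\sqrt\eta)$. In the limit both events have small probability when $\eta$ is small.

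Suppose now that $Z_i\neq Z_j$, and take $B=\log x$. By \eqref{mom}, the mean of $|\ell_i-\ell_j|$ over $n\leq x$ is $O(\cL)=o(B)$. It is therefore enough to treat $z=z_i-z_j$, which satisfies $|z(n)|\leq\log x$. Ruzsa \cite{Ru} proved that for every real additive function $g$ and every half-open interval $I$ of length one,
\[
\#\{n\leq x;\ g(n)\in I\}\ll\frac{x}{\sqrt W},\qquad W=\min_{v\in\R}\Big(v^2+\sum_{p\leq x}\frac{\min\{1,(g(p)-v\log p)^2\}}{p}\Big),
\]
with an absolute constant. We apply this to $g=z/(2\eta\log x)$.

We have $z(p)=0$ for $p\equiv1\pmod Q$. On the good primes of some other reduced residue class, $z(p)/\log p$ is constant and equal to $1$ or $-1$. Whatever the value of $v$, the good primes of one of these two classes satisfy $|g(p)-v\log p|\geq\log p/(4\eta\log x)$. Summing over $x^{4\eta}<p\leq x$ gives
\[
W\geq\frac{1}{\varphi(Q)}\log\frac1{4\eta}-o(1).
\]
Hence the limiting proportion of $n\leq x$ with $|z(n)|<\eta\log x$ tends to $0$ with $\eta$.
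\end{proof}

\begin{proposition}\label{adm}
Let $J$ be a subset of odd cardinality of a class $C$, and let $\tau_{C'}$ be fixed real numbers. Then the family
\[
\phi_x(n)=\prod_{j\in J}s_j(n)\cdot\exp\Big(i\sum_{C'\neq C}\tau_{C'}\frac{h_{C,C'}(n)}{B_{C,C'}(x)}\Big)
\]
is admissible.
\end{proposition}

\begin{proof}
Fix $\xi$ and $D$, and let $Q'$ be a common multiple of $Q$ and the modulus of $\xi$. Let $\mathcal P$ be the set of good primes $p\equiv1\pmod{Q'}$. Such a prime lies in no $Z_j$. By \eqref{good}, the sign $s_j(p)=\sgn\lambda_j(p)$ has the same value $s(p)$ for all $j\in C$. Since $|J|$ is odd and all $B_{C,C'}(x)\to\infty$, \eqref{mom} gives
\[
\sum_{p\leq x,\ p\in\mathcal P}\frac{|\phi_x(p)-s(p)|}{p}=o(\cL).
\]
It therefore suffices to show that
\begin{equation}\label{far}
\sum_{p\leq x,\ p\in\mathcal P}\frac{1-\Re(s(p)p^{-iu})}{p}\gg_{Q'}\cL\qquad(|u|\leq x^D).
\end{equation}
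For $|u|\leq1$, partial summation and \eqref{F2} show that the sum is $(1/\varphi(Q')+o(1))\cL$. For $1\leq|u|\leq x^D$ we use
\[
1-\Re(s(p)p^{-iu})\geq\tfrac14(1-\Re\,p^{-2iu})
\]
and keep only the primes $p>y=\exp((\log x)^{3/4})$. The Vinogradov--Korobov zero-free region for the Dirichlet $L$-functions modulo $Q'$ gives
\[
\sum_{y<p\leq x,\ p\equiv1\,(Q')}p^{-1-2iu}=O_{Q',D}(1).
\]
So the sum in \eqref{far} is at least $\cL/(16\varphi(Q'))-O_{Q',D}(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Put $\sigma(n)=\sgn b(n)$ and $\cN=\{n;\ b(n)\neq0\}$. We call a class $C$ \emph{active} at $n$ if $w_j(e(n))\neq0$ for some $j\in C$. Let $0<\eps<1$. We choose, in this order, a finite set $E\subset\N$, a number $\eta>0$ and an integer $y$, so that for large $x$ all but $\eps x$ of the integers $n\leq x$ have the following properties.
\begin{enumerate}
\item[(a)] We have $e(n)\in E$.
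\item[(b)] For every class active at $n$, the inner sum in \eqref{classes} has absolute value in $[\eta,1/\eta]$.
\item[(c)] For all $C\neq C'$ we have $\eta\leq|h_{C,C'}(n)|/B_{C,C'}(x)\leq1/\eta$.
\item[(d)] We have $e([n]_y)=e(n)$, and each inner sum in \eqref{classes} changes by less than $\eta$ when the $\rho_j(n)$ are replaced by the $\rho_j([n]_y)$.
\end{enumerate}
For (b), apply Proposition \ref{within} to the finitely many non-zero vectors $(\pm w_j(e))_{j\in C}$ with $e\in E$ and arbitrary signs. For (c) use Proposition \ref{between}, and for (d) use \eqref{trunc}. We call such integers $n$ \emph{regular}.

Let $x$ be so large that $\exp(\eta B_{C,C'}(x))>r/\eta^2$ for all $C\neq C'$, and let $n\leq x$ be regular. If no class is active, then $b(n)=0$. Otherwise the active class with the largest $|G_C(n)|$ contributes more to \eqref{classes}, in absolute value, than all other classes together. In that case $b(n)$ is non-zero and has the sign of the inner sum of this class.

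In particular, $\cN$ differs from the periodic set $\{n;\ w_j(e([n]_y))\neq0\text{ for some }j\}$ by a set of upper density at most $\eps$. As $\eps$ is arbitrary, $\cN$ has a natural density $\delta$. For the same reason, $\cN$ contains all $n$ with $e(n)=e_1:=e(n_1)$, apart from a set of density zero. Therefore
\[
\delta\geq\frac1{e_1}\prod_{p\mid e_1\text{ or }p\text{ bad}}\Big(1-\frac1p\Big)\prod_p\Big(1-\frac1{p^2}\Big)>0 .
\]

Next we approximate $\sigma$. Choose a trigonometric polynomial $P$ of period $4/\eta$ with $0\leq P\leq1$, such that $P\geq1-\eps$ on $[\eta,1/\eta]$ and $P\leq\eps$ on $[-1/\eta,-\eta]$. Put
\[
\sigma_x(n)=\sum_C\sgn\Big(\sum_{j\in C}w_j(e([n]_y))\,s_j(n)\,\rho_j([n]_y)\Big)\prod_{\substack{C'\neq C\\ C'\text{ active at }[n]_y}}P\Big(\frac{h_{C,C'}(n)}{B_{C,C'}(x)}\Big).
\]
Then $|\sigma_x|\leq r$ everywhere, and $|\sigma_x(n)-\sigma(n)|\leq r^2\eps$ for regular $n$. Thus
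\begin{equation}\label{approx}
\sum_{n\leq x}|\sigma(n)-\sigma_x(n)|\ll\eps x .
\end{equation}

For a fixed value of $[n]_y$, the sign in the definition of $\sigma_x$ is an odd function of the vector $(s_j(n))_{j\in C}\in\{\pm1\}^C$. It is therefore a linear combination of products $\prod_{j\in J}s_j(n)$ with $J\subset C$ and $|J|$ odd. Expanding $P$ as well, we write $\sigma_x$ as a finite sum of functions $w\phi_x$, where $w$ is periodic and $(\phi_x)$ is one of the families in Proposition \ref{adm}. Neither the functions $w$ nor the number of terms depend on $x$. We now apply Proposition \ref{uniform} to each pair of terms, use \eqref{approx}, and let $\eps\to0$. This gives
\begin{equation}\label{two}
\sum_{n\leq x}w(n)\sigma(n)\sigma(n+h)=o(x)
\end{equation}
for every periodic $w$ and every $h\geq1$.

By \eqref{two} with $w=1$, the mean square of $H^{-1}\sum_{1\leq h\leq H}\sigma(n+h)$ over $n\leq x$ is at most $1/H+o(1)$ for every fixed $H$. Hence
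\begin{equation}\label{one}
\sum_{n_i\leq x}\eps_i=\sum_{n\leq x}\sigma(n)=o(x).
\end{equation}

Finally, fix $m\geq1$. At most $mx/H+m$ indices $i$ satisfy $n_i\leq x$ and $n_{i+m}-n_i>H$. Let $I_h(n)=1$ if exactly $m-1$ of the integers $n+1,\dots,n+h-1$ lie in $\cN$, and let $I_h(n)=0$ otherwise. Then
\[
\sum_{n_i\leq x}\eps_i\eps_{i+m}=\sum_{h=1}^H\sum_{n\leq x}I_h(n)\sigma(n)\sigma(n+h)+O(mx/H+m).
\]
Like the indicator function of $\cN$, each $I_h$ agrees with a periodic function outside a set of arbitrarily small upper density. So every inner sum is $o(x)$ by \eqref{two}. Letting $H\to\infty$, we obtain $\sum_{n_i\leq x}\eps_i\eps_{i+m}=o(x)$. For given signs $\eps,\eps'$, the theorem now follows from this and \eqref{one} on summing $\frac14(1+\eps\eps_i)(1+\eps'\eps_{i+m})$ over $n_i\leq x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Write $\lambda_j(p)=\alpha_j+\bar\alpha_j$ with $|\alpha_j|=1$. As observed in \cite{BK}, $\alpha_j=\pm1$ forces $\sqrt p\in K$, and the square roots of $\nu$ distinct primes generate a field of degree $2^\nu$. This gives the bound on the number of excluded primes.

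Assume that $\sqrt p\notin K$. By \eqref{dec} and the Hecke recursion, there are $\beta_j\in\C$ such that
\[
b(p^m)=U(\alpha^m)\quad(m\geq0),\qquad\text{where }\ \alpha=(\alpha_1,\dots,\alpha_r),\quad U(z)=\Re\sum_j\beta_jz_j .
\]
We use the standard torus argument for the signs of a linear recurrence, cf.~\cite{BG}. Let $\Gamma$ be the closure of the powers of $\alpha$. It is a compact abelian Lie group. The sequence $(\alpha^m)$ is equidistributed in $\Gamma$, and it visits every non-empty open subset with bounded gaps. The integral of $U$ over $\Gamma$ vanishes, because no $\alpha_j$ equals $1$. By hypothesis $U$ is not identically zero on $\Gamma$, so it takes both signs there. This proves (i).

On each connected component of $\Gamma$ the function $U$ is real analytic, so it vanishes either identically or on a null set. Hence the densities of the positive and of the negative terms exist, and they equal the Haar measures of $\{U>0\}$ and $\{U<0\}$. Since $U(-z)=-U(z)$, these measures agree if $(-1,\dots,-1)\in\Gamma$. By duality, this condition can fail only if there are integers $m_j$ with
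\begin{equation}\label{rel}
\prod_j\alpha_j^{m_j}=1,\qquad\sum_jm_j\ \text{ odd}.
\end{equation}

Let $K'$ be the number field obtained from $K$ by adjoining all roots of unity $\zeta$ with $[\Q(\zeta^2):\Q]\leq2[K:\Q]$. The finite set in (ii) is the set of primes that ramify in $K'$. Suppose that $p$ is unramified in $K'$, so that $\sqrt p\notin K'$, and that \eqref{rel} holds. We show that $p$ falls under the exception in (ii).

The algebraic integer $\pi_j=p^{k-1/2}\alpha_j$ is a root of $X^2-A_j(p)X+p^{2k-1}$. By Deligne's bound for the conjugates of $F_j$, the field $L_j=K(\pi_j)$ is a totally imaginary quadratic extension of $K$. The element $\alpha_j^2=\pi_j/\bar\pi_j$ of $L_j$ has norm $1$ over $K$. For each field $L$ among the $L_j$ put
\[
\gamma_L=\prod_{j:\ L_j=L}\alpha_j^{m_j},\qquad m_L=\sum_{j:\ L_j=L}m_j .
\]
Then $\gamma_L^2\in L$ has norm $1$ over $K$, and $\prod_L\gamma_L=1$. Let $M$ be the compositum of the $L_j$. For $L'\neq L$ we have
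\[
\mathrm N_{M/L}(\gamma_{L'}^2)=\mathrm N_{L'/K}(\gamma_{L'}^2)^{[M:LL']}=1 .
\]
Applying $\mathrm N_{M/L}$ to the relation $\prod_{L'}\gamma_{L'}^2=1$ therefore gives $\gamma_L^{2[M:L]}=1$. So every $\gamma_L$ is a root of unity, and it lies in $K'$.

At least one $m_L$ is odd. For any such $L$, the number $\gamma_L\sqrt p$ lies in $L$ but not in $K'$. Hence $L=K(\gamma_L\sqrt p)$ and $L\cap K'=K$. All roots of unity in $L$ lie in $K'$, so they are $\pm1$. In particular $\gamma_L^2=\pm1$. As $L$ is not real, we conclude that $\gamma_L=\pm i$ and $L=K(\sqrt{-p})$.

Every prime of $K$ above $p$ ramifies in this field $L$, so complex conjugation fixes every prime of $L$ above $p$. If $L_j=L$, it follows that $\pi_j$ and $\bar\pi_j$ generate the same ideal. Then $\alpha_j^2$ is a unit all of whose conjugates have modulus $1$, and hence a root of unity in $L$. Since $\alpha_j\neq\pm1$, we get $\alpha_j^2=-1$, that is, $A_j(p)=0$.

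We have also seen that $m_{L'}$ is even for every $L'\neq K(\sqrt{-p})$, so that $\gamma_{L'}\in L'$. The product of these roots of unity is $\pm i$, so one of them has order divisible by $4$. For the corresponding field we have $L'=K(i)$. If $L_{j'}=L'$, then $j'\neq j$, and $4p^{2k-1}-A_{j'}(p)^2$ is a square in $K$. This proves (ii).
\end{proof}

\section{Examples}

For the first example, let $Q_1$ and $Q_2$ be positive definite integral quadratic forms in the same genus, in an odd number of variables that is at least five. By a theorem of Siegel, the difference of their theta series is a cusp form. It is in general not an eigenform. Fix $t\in\D$, and suppose that the representation numbers $r_{Q_1}(tn^2)$ and $r_{Q_2}(tn^2)$ differ for some $n$. By Theorem \ref{thmA} they differ on a set of $n$ of some density $\delta>0$, and each form has the larger number on half of this set. As $n$ runs up to $x$, the lead passes from one form to the other $(\delta/2+o(1))x$ times.

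For the second example, take the plus space of weight $25/2$ and level $4$. It is two-dimensional and corresponds to the cusp forms of weight $24$ and level one. Thus $K=\Q(\sqrt{144169})$, and $144169$ is prime. Let $f$ be any element of this space with real coefficients, and suppose that $a(t)\neq0$. By Theorem \ref{thmB}, the sequence $(a(tp^{2m}))_m$ takes each sign with bounded gaps for every odd prime $p\neq144169$. The eigenvalues $A_1(p)$ and $A_2(p)$ are Galois conjugate, so if one vanishes then both do. The exception in (ii) would then require $\sqrt p\in K$. Hence the two signs have equal density for all but finitely many $p$.

\end{document}
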